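\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Triangle Inequality and Symmetric Conformal Curvatures on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gon\c calves' existence theorems for conformal metrics on $S^2$
whose gaussian curvature is the squared norm of a holomorphic section. The proof works for
any smooth $K\geq0$, $K\not\equiv0$, that is invariant under a non-trivial rotation and
vanishes at both of its poles. It rests on a single estimate, obtained from Jensen's
inequality and the triangle inequality in $\R^3$. No Moser--Trudinger inequality is
assumed, and there is no use of stability, degree theory or concentration analysis.
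\end{abstract}

\section{Introduction}

Let $g_0$ be the round metric of area $1$ on $S^2$, so that its curvature is $4\pi$, and
let $K$ be a smooth function. The metric $e^{2u}g_0$ has gaussian curvature $K$ exactly
when $u$ solves
\begin{equation}\label{curveq}
\Delta u+Ke^{2u}-\lb=0
\end{equation}
with $\lb=4\pi$. This value of the parameter is the first one at which the associated
functional fails to be coercive, and Kazdan and Warner \cite{KW} showed that solutions
need not exist.

Symmetry has been used to get past this difficulty since Moser \cite{Ms2} solved the
problem for even functions. Hong \cite{Ho} treated axially symmetric ones, and other
symmetries appear in \cite{CY,Ca}. The usual route starts from Moser's inequality
\cite{Ms1}, improves its constant for functions whose mass is spread out \cite{Au,Ca},
and then examines the sequences that concentrate at fixed points. In the axially symmetric
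case a change of variables can replace the last two steps, still starting from Moser's
inequality (\cite{Ma}, Theorem 1.2). Anderson \cite{An} avoids such inequalities by means
of Cheeger--Gromov compactness and degree theory.

Gon\c calves \cite{Go} studied the curvatures $K=|\phi|_0^2$, where $\phi$ is a
holomorphic section of a line bundle. His main result (\cite{Go}, Theorem 4.10) solves
\eqref{curveq} at $\lb=4\pi$ when $\phi$ vanishes at two antipodal points and its other
zeros form regular $n$-gons on the parallels between them. His proof goes through the
Hitchin--Kobayashi correspondence for holomorphic triples, a study of the space of
extensions, and a degree argument. Shortly afterwards Mancini (\cite{Ma}, Theorem 1.3)
obtained a result that covers every $\phi$ with at least two distinct zeros, using the
degree formula and the sharp blow-up estimates of Chen and Lin.

We prove the existence theorems of \cite{Go} directly, in the whole range $0<\lb<8\pi$
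for the symmetric cases. The point is that for an isometry $R$ the triangle inequality
can be written as
\begin{equation}\label{triangle}
\frac{|y-Ry|}{|x-y|\,|x-Ry|}\leq\frac1{|x-y|}+\frac1{|x-Ry|}.
\end{equation}
Symmetry lets us split the pole of the Green function into two halves, placed at $y$ and
$Ry$. By \eqref{triangle}, a weight that vanishes where the halves meet makes the pair no
more singular than one half alone. This doubles the range of coercivity in a single
global computation, which takes the place of both Moser's inequality and its improvement.
Apart from it we use only the Green function of the sphere, the Poincar\'e, Rellich and
Sobolev theorems, and linear elliptic regularity.

What we offer is the proof, since the statements are within reach of the methods above.
Minimizing among symmetric functions is Moser's idea. The passage from integrability of
the Green function to coercivity (Lemma \ref{jensen}) is also known in principle. It is a
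one-dimensional form of Tian's $\alpha$-invariant criterion \cite{Ti}, and our proof
condenses the duality between energy and entropy, which Berman \cite{Be} used for that
criterion and which goes back to \cite{CLMP,Ki,CL,Bk}. Applying Jensen's inequality to a
Green potential is a device of Brezis and Merle \cite{BM}. The step we have not seen
elsewhere is the use of \eqref{triangle} to handle the symmetry and its fixed points at once.

The paper runs as follows: section 2 fixes notation; section 3 proves the estimate,
Lemma \ref{main-ineq}; and section 4 deduces the general existence result, Theorem
\ref{general}, from which we read off the results of \cite{Go} in Theorems
\ref{subcritical} and \ref{main}.

\section{Basics on the Round Sphere}

\subsection{Distances and the Green Function}

We regard $S^2$ as the set of unit vectors of $\R^3$ and write $|x-y|$ for the euclidean
distance. Gradients, the laplacian and the area element $\nu$ are those of $g_0$, and
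unmarked integrals are over $S^2$ with respect to $\nu$. For $0\leq r\leq2$ the cap
$\{y:|x-y|\leq r\}$ has area $r^2/4$. Hence for every $x$
\begin{equation}\label{riesz}
\int|x-y|^{-q}\,\nu(y)=\frac12\int_0^2r^{1-q}\,dr<\infty\qquad\text{if }q<2.
\end{equation}

The Green function is
\[
G(x,y)=-\frac1{2\pi}\ln|x-y|+c_0,
\]
where the constant $c_0$ gives it mean zero in each variable. If $f$ is smooth and
$\int f=1$, then $w(x)=\int G(x,y)f(y)\,\nu(y)$ is the smooth solution of
$-\Delta w=f-1$ with $\int w=0$.

Let $H$ be the space of functions in $W^{1,2}(S^2)$ with mean zero. By Poincar\'e's
inequality it is a Hilbert space with norm $\|\nabla u\|=(\int|\nabla u|^2)^{1/2}$.
By a \emph{weight} we mean a smooth function $K\geq0$ that is not identically zero.

\subsection{Holomorphic Sections and Divisors}

The sections considered in \cite{Go} are the non-zero holomorphic $1$-forms $\phi$ with
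values in a line bundle of degree $k\geq2$, which carries a hermitian metric of constant
curvature. Put $d=k-2$. In a stereographic coordinate $z$ such a section is given by a
polynomial $g$ of degree at most $d$, and $|\phi|_0^2$ is a constant multiple of
$|g(z)|^2(1+|z|^2)^{-d}$. Its divisor $x_1+\dots+x_d$ consists of the roots of $g$ and
of the point $z=\infty$ counted $d-\deg g$ times.

The squared distance between the points with coordinates $z$ and $z'$ is
$4|z-z'|^2(1+|z|^2)^{-1}(1+|z'|^2)^{-1}$, or $4(1+|z|^2)^{-1}$ if $z'=\infty$. Factoring
$g$ therefore gives
\begin{equation}\label{product}
|\phi|_0^2(x)=c\prod_{j=1}^d|x-x_j|^2,\qquad c>0.
\end{equation}
Thus $|\phi|_0^2$ is a weight, invariant under every isometry that preserves the divisor.
The value of $c$ plays no role in \eqref{curveq}, as it can be changed by adding a
constant to $u$.

\section{The Exponential Inequality over $S^2$}

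\begin{lem}\label{main-ineq}
Let $K$ be a weight and $R$ an isometry of $S^2$ with $K\circ R=K$. Assume one of the
following:\\
(a) $0<\beta<4\pi$ and $R$ is the identity;\\
(b) $0<\beta<8\pi$ and, for some constant $C$,
\begin{equation}\label{vanish}
K(y)\leq C\,|y-Ry|^2\qquad\text{for all }y\in S^2.
\end{equation}
Then there is a constant $A$ such that
\begin{equation}\label{exp-ineq}
\int Ke^{2u}\leq A\,e^{\|\nabla u\|^2/\beta}\qquad
\text{for all }u\in H\text{ with }u\circ R=u.
\end{equation}
\end{lem}

We first find a candidate for $A$. Set $G_R(x,y)=\frac12\big(G(x,y)+G(x,Ry)\big)$.

\begin{lem}\label{jensen}
For any weight $K$, isometry $R$ with $K\circ R=K$, and $\beta>0$, inequality
\eqref{exp-ineq} holds with
\[
A=\sup_{x\in S^2}\int K(y)\,e^{\beta G_R(x,y)}\,\nu(y),
\]
provided this number is finite.
\end{lem}
\begin{proof}
Suppose first that $u$ is smooth. Put $Z=\int Ke^{2u}$ and $f=Ke^{2u}/Z$, and let
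$w\in H$ solve $-\Delta w=f-1$. Since $f\circ R=f$, we have
$w(x)=\int G_R(x,y)f(y)\,\nu(y)$. For each $x$, Jensen's inequality for the probability
measure $f\nu$ gives
\[
\beta w(x)-2\int uf\ \leq\ \ln\int e^{\beta G_R(x,y)-2u(y)}f(y)\,\nu(y)\ \leq\ \ln\frac AZ.
\]
Multiply by $f(x)$ and integrate. Because $u$ and $w$ have mean zero and $f=1-\Delta w$,
we get
\[
\ln\frac ZA\ \leq\ \int(2u-\beta w)f
\ =\ \int\big(2\langle\nabla u,\nabla w\rangle-\beta|\nabla w|^2\big)
\ \leq\ \frac1\beta\int|\nabla u|^2.
\]
This is \eqref{exp-ineq}. A general $u$ is the limit in $H$ of the partial sums of its
expansion in spherical harmonics, which are smooth and $R$-invariant. Fatou's lemma, along
an almost everywhere convergent subsequence, extends the inequality to $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main-ineq}]
We check that the number $A$ of Lemma \ref{jensen} is finite. With $p=\beta/4\pi$,
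\[
e^{\beta G_R(x,y)}=\frac{e^{\beta c_0}}{|x-y|^p\,|x-Ry|^p}.
\]
In case (a) the denominator is $|x-y|^{2p}$ with $2p<2$, and \eqref{riesz} applies.
In case (b) we have $p<2$, so $K(y)\leq4C|y-Ry|^p$. Then \eqref{triangle} yields
\[
\frac{K(y)}{|x-y|^p\,|x-Ry|^p}
\leq4C\left(\frac1{|x-y|}+\frac1{|x-Ry|}\right)^p
\leq\frac{16C}{|x-y|^p}+\frac{16C}{|x-Ry|^p}.
\]
By \eqref{riesz} the integral in $y$ of the last member is finite and independent of $x$.
\end{proof}

\section{Symmetric Conformal Curvatures on $S^2$}

\subsection{Minimization}

\begin{thm}\label{general}
Let $K$ be a weight. Equation \eqref{curveq} has a smooth solution, invariant under all
isometries that preserve $K$, in each of the following cases:\\
(a) $0<\lb<4\pi$;\\
(b) $0<\lb<8\pi$, and some isometry $R$ preserving $K$ satisfies \eqref{vanish}.\\
Condition \eqref{vanish} holds whenever $R$ is a non-trivial rotation and $K$ vanishes at
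its two poles.
\end{thm}
\begin{proof}
Let $\Gamma$ be the compact group of isometries preserving $K$, and let $X\subset H$ be
the closed subspace of $\Gamma$-invariant functions. Choose $\beta>\lb$ in the
corresponding range of Lemma \ref{main-ineq}. For $u\in X$,
\[
J(u):=\|\nabla u\|^2-\lb\ln\int Ke^{2u}\ \geq\
\Big(1-\frac\lb\beta\Big)\|\nabla u\|^2-\lb\ln A.
\]
So a minimizing sequence $u_j$ for $J$ in $X$ is bounded. By Rellich's theorem we may
assume that it converges to some $u\in X$, weakly in $H$ and strongly in $L^2$.
Lemma \ref{main-ineq}(a) with weight $1$, applied to $2u_j$ and $2u$, bounds $e^{2u_j}$
and $e^{2u}$ in $L^2$. Hence
\[
\int|e^{2u_j}-e^{2u}|\leq2\int|u_j-u|\,(e^{2u_j}+e^{2u})\longrightarrow0.
\]
As the norm is weakly lower semicontinuous, $u$ minimizes $J$ in $X$.

Put $Z=\int Ke^{2u}$. Differentiating $J(u+tv)$ at $t=0$ gives
\[
\int\langle\nabla u,\nabla v\rangle=\lb\int\Big(\frac{Ke^{2u}}Z-1\Big)v
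\]
for smooth $v\in X$. Neither side changes if we add a constant to a smooth function $v$
or average it over $\Gamma$, so the identity holds for every smooth $v$. Therefore
$u+\frac12\ln(\lb/Z)$ is a weak solution of \eqref{curveq}. Since $e^{2u}\in L^2$, it
lies in $W^{2,2}\subset C^{0,1/2}$, and it is smooth by Schauder theory \cite{GT}.

For the last assertion, let $\theta$ be the angle of $R$ and $r(y)$ the distance from $y$
to its axis, so that $|y-Ry|=2|\sin(\theta/2)|\,r(y)$. The poles are minima of $K$ with
value zero, so $K\leq C r^2$ by Taylor's formula.
\end{proof}

\subsection{Applications}

From now on $K=|\phi|_0^2$. Fix $x_0\in S^2$ and let $l$ be the axis through $\pm x_0$.
The first result is the existence statement in Theorem 4.7 of \cite{Go}.

\begin{thm}\label{subcritical}
For every $\phi\neq0$ and $0<\lb<4\pi$, equation \eqref{curveq} has a smooth solution.
\end{thm}
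\begin{proof}
By \eqref{product} $K$ is a weight, so Theorem \ref{general}(a) applies.
\end{proof}

The next one contains the main theorem of \cite{Go}.

\begin{thm}\label{main}
Let $a,b\geq1$, $n\geq2$ and $m\geq0$ be integers. Suppose that $\phi$ has divisor
\[
a\,x_0+b\,(-x_0)+{\cal E}_1+\dots+{\cal E}_m,
\]
where each ${\cal E}_i$ consists of $n$ equally spaced points on a parallel about $l$.
Parallels and points may be repeated, and ${\cal E}_i$ may degenerate to $n\,x_0$ or
$n\,(-x_0)$. Then \eqref{curveq} has a smooth solution for every $0<\lb<8\pi$, with all
the symmetries of the divisor. In particular $|\phi|_0^2$ is the gaussian curvature of a
metric $e^{2u}g_0$.
\end{thm}
\begin{proof}
The rotation by $2\pi/n$ about $l$ is non-trivial and preserves the divisor. By
\eqref{product} it preserves $K$, and $K(\pm x_0)=0$. Apply Theorem \ref{general}(b).
\end{proof}

Theorem 4.10 of \cite{Go} is the case $\lb=4\pi$ with $a,b<n$. Theorem 4.8 there is the
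case $m=0$, and Theorem 4.9 is the case $m=1$, $a=b<n/2$, with ${\cal E}_1$ on the equator.

To complete the picture we add the radial form of the Kazdan--Warner obstruction
\cite{KW}. For $b=0$ it is Lemma 4.6 of \cite{Go}, and it shows that a zero at only one
pole would not suffice in Theorem \ref{general}. For $b=1$ it shows that Theorem
\ref{main}, as stated, fails at $\lb=8\pi$.

\begin{lem}\label{non-exist}
Let $\phi$ have divisor $a\,x_0+b\,(-x_0)$ with $a>b\geq0$. For $\lb=4\pi(b+1)$, no
solution of \eqref{curveq} is invariant under all rotations about $l$.
\end{lem}
\begin{proof}
Such a solution is a function $u(t)$ of $t=\langle x,x_0\rangle$, and $K$ is a positive
multiple of $(1-t)^a(1+t)^b$. With $P=(1-t^2)u'-(b+1)t$, the equation reads
$4\pi P'=-Ke^{2u}$. Hence on $(-1,1)$
\[
\big[(1-t^2)Ke^{2u}+4\pi P^2\big]'=(b-a)(1+t)Ke^{2u}<0.
\]
But the bracket tends to $4\pi(b+1)^2$ at both ends of the interval, a contradiction.
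\end{proof}

\begin{rem}
Theorem 4.7 of \cite{Go} also says that the solutions for $\phi$ are as many as the points
in the fiber over $[\phi]$ of a map ${\cal F}_\lb$. That clause only unwinds the definition
of the map, and we have nothing to simplify in it. By definition ${\cal F}_\lb[\eta]$ is
the dual of the projective cohomology class $[\eta]$ in the hermitian metric $H_0e^{2u}$,
unique up to scale, for which the dual section and $u$ solve the equation. So sending
$[\eta]$ to that $u$, with its additive constant adjusted to $\phi$, is inverse to sending
a solution $u$ to the class of the $H_0e^{2u}$-dual of $\phi$.
\end{rem}

\begin{rem}
In a stereographic coordinate with $z(x_0)=0$, Theorem \ref{main} shows that
\[
K(z)=\frac{|z|^{2a}\,|z^n-q_1|^2\cdots|z^n-q_m|^2}{(1+|z|^2)^d}
\]
is a conformal curvature for all $q_1,\dots,q_m\in\C$, as soon as $n\geq2$, $a\geq1$ and
$a+mn<d$. By Theorem \ref{general} the same is true of its product with any weight
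invariant under $z\mapsto e^{2\pi i/n}z$. This agrees with the expectation, expressed at
the end of \cite{Go}, that holomorphicity is not essential. Finally, the antipodal map
satisfies \eqref{vanish} for every weight, since $|y-Ry|=2$. The same proof therefore
gives Moser's theorem \cite{Ms2} for non-negative even curvatures.
\end{rem}

\begin{thebibliography}{CLMP}

\bibitem[An]{An} M. T. Anderson, \emph{The Nirenberg problem of prescribed Gauss curvature
on $S^2$}, Comment. Math. Helv. 96 (2021), 215--274.

\bibitem[Au]{Au} T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de
Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la
courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem[Bk]{Bk} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the
Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

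\bibitem[Be]{Be} R. J. Berman, \emph{A thermodynamical formalism for Monge--Amp\`ere
equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics}, Adv. Math. 248
(2013), 1254--1297; arXiv:1011.3976.

\bibitem[BM]{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for
solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations
16 (1991), 1223--1253.

\bibitem[CLMP]{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, \emph{A
special class of stationary flows for two-dimensional Euler equations: a statistical
mechanics description}, Comm. Math. Phys. 143 (1992), 501--525.

\bibitem[CL]{CL} E. Carlen and M. Loss, \emph{Competing symmetries, the logarithmic HLS
inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem[Ca]{Ca} J.-B. Cast\'eras, \emph{Equivariant mean field flow}, arXiv:1212.1854.

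\bibitem[CY]{CY} S.-Y. A. Chang and P. C. Yang, \emph{Conformal deformation of metrics on
$S^2$}, J. Differential Geom. 27 (1988), 259--296.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[Go]{Go} A. C. Gon\c calves, \emph{Holomorphic triples and the prescribed curvature
problem on $S^2$}, arXiv:1503.05886.

\bibitem[Ho]{Ho} C. W. Hong, \emph{A best constant and the Gaussian curvature}, Proc. Amer.
Math. Soc. 97 (1986), 737--747.

\bibitem[KW]{KW} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for compact
2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem[Ki]{Ki} M. K.-H. Kiessling, \emph{Statistical mechanics of classical particles with
logarithmic interactions}, Comm. Pure Appl. Math. 46 (1993), 27--56.

\bibitem[Ma]{Ma} G. Mancini, \emph{Singular Liouville equations on $S^2$: sharp inequalities
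and existence results}, arXiv:1508.02090.

\bibitem[Ms1]{Ms1} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana
Univ. Math. J. 20 (1971), 1077--1092.

\bibitem[Ms2]{Ms2} J. Moser, \emph{On a nonlinear problem in differential geometry}, in
Dynamical Systems, Academic Press, 1973, 273--280.

\bibitem[Ti]{Ti} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds
with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246.

\end{thebibliography}

\end{document}
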